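\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\ddiv}{\operatorname{div}\operatorname{div}}

\title{\bf An Onsager-type Theorem for 2D Active Scalar Equations\\ in the Full Range of Homogeneity}
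\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\pa_t\theta+T\theta\cdot\na\theta=0$ on $\T^2$, where $T$ is a divergence-free multiplier with an odd symbol that is homogeneous of degree $\delta$. For $-1\le\delta\le0$ and each $s<2\delta/3$, Zhao constructed a nontrivial weak solution in $C_tC^s_x$ with compact support in time. We extend this theorem to $-3<\delta\le1$, for every smooth symbol whose nonlinearity does not vanish identically, and we show that this range cannot be enlarged. We also strengthen the conclusion. A single solution belongs to $C_tC_x^s$ for all $s<2\delta/3$, and its Hamiltonian is, up to sign, any prescribed bounded nonnegative Lipschitz function. For analytic symbols, which include 2D Euler, the solution has the critical regularity up to a factor $\exp(C\sqrt{\log\la\,\log\log\la})$ at frequency $\la$. The proof is a Newton--Nash iteration in Gevrey classes.
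\end{abstract}

\noindent\textbf{Keywords:} Onsager's conjecture, active scalar equations, convex integration, Gevrey regularity

\tableofcontents

\section{Introduction}

\subsection{The problem and main results}

Let $\theta$ be a real scalar of zero mean on $\T^2=\R^2/(2\pi\Z)^2$ that solves
\begin{equation}\label{ASE}
\pa_t\theta+u\cdot\na\theta=0,\qquad u=T\theta .
\end{equation}
Here $T$ is a real Fourier multiplier. Its symbol $m(\xi)$ is odd, orthogonal to $\xi$, smooth for $\xi\neq0$, and homogeneous of degree $\delta\in\R$. Equivalently,
\[
m(\xi)=\ii\xi^\perp\bar m(\xi),\qquad T=\na^\perp T_0,\qquad T_0=\bar m(D),
\]
where $\bar m$ is real, even, smooth for $\xi\ne0$, and homogeneous of degree $\delta-1$. The choice $\bar m=|\xi|^{\delta-1}$ gives the generalized surface quasi-geostrophic family. It contains 2D Euler ($\delta=-1$) and SQG ($\delta=0$). Smooth solutions conserve the Hamiltonian
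\[
\HH(\theta)=\frac12\int_{\T^2}\theta\,T_0\theta\,dx .
\]

With $\{f,g\}=\na^\perp f\cdot\na g$, the nonlinearity is $\{T_0\theta,\theta\}$. Its symmetrized symbol is $q(\xi,\zeta)=-\frac12(\xi^\perp\cdot\zeta)(\bar m(\xi)-\bar m(\zeta))$, and
\begin{equation}\label{q}
|q|\le C|\xi||\zeta|\big(|\xi|^{\delta-1}+|\zeta|^{\delta-1}\big),\qquad
|q|\le C|\xi+\zeta|^2|\xi|^{\delta-1}\quad\text{if }|\xi|\sim|\zeta| .
\end{equation}
Hence the nonlinearity extends to a continuous map from $H^{(\delta-1)/2}$ to distributions. A \emph{weak solution} is a distributional solution in $L^2_{\rm loc}(\R;H^{(\delta-1)/2})$. We write $C^s=B^s_{\infty,\infty}$ for every real $s$. The analogue of Onsager's conjecture says that the threshold for conservation of $\HH$ is $\theta\in C^{2\delta/3}$.

For the Euler equations, conservation above the threshold was proved in \cite{CET,CCFS}. The convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS} led to Isett's proof of the flexible part in three dimensions \cite{Is}; see also \cite{BDLSV}. In two dimensions the flexible part is due to Giri and Radu \cite{GR}. Du, Li and Ye \cite{DLY} then prescribed smooth positive energy profiles, and the work of Giardi and Sz\'ekelyhidi \cite{GS} gives another route to the result of \cite{GR}. For SQG, after \cite{BSV,IM}, the exponent was reached by Dai, Giri and Radu \cite{DGR} and by Isett and Looi \cite{IL}. The recent papers \cite{BJN,Dai} treat SQG in Lebesgue spaces.

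The closest result is Zhao's theorem \cite{Zhao}. For general $m$ with $-1\le\delta\le0$, and for each $\frac{1+\delta}2\le\gamma<1+\frac{2\delta}3$, it gives a nontrivial weak solution with compact support in time and $|\na|^{-1}\theta\in C^\gamma_{t,x}$. The matching conservation result is in \cite{IM2}. The cases $\delta<-1$ and $\delta>0$ are raised as open problems in \cite[Section 1.3]{Zhao}. Our main result is the following.

\begin{thm}\label{main}
Let $-3<\delta\le1$. Suppose that $\bar m$ is not constant and is positive somewhere. For every bounded Lipschitz function $e:\R\to[0,\infty)$ there is a weak solution $\theta$ of \eqref{ASE} with the following properties.
\begin{enumerate}[(i)]
\item $\HH(\theta(t))=e(t)$ for all $t$, and $\theta(t)=0$ whenever $e(t)=0$.
\item $\theta\in C_b(\R;C^s(\T^2))$ for every $s<2\delta/3$.
\item If $\bar m$ is real analytic on $\R^2\setminus\{0\}$, the Littlewood--Paley pieces of $\theta$ satisfy
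\[
\sup_t\|\Delta_j\theta(t)\|_\infty\le C\,2^{-2\delta j/3}\exp\big(C\sqrt{j\log j}\big),\qquad j\ge1 .
\]
\item If $\delta\le0$, then $|\na|^{-1}\theta\in C^\gamma(\R\times\T^2)$ whenever $0<\gamma<1+2\delta/3$.
\end{enumerate}
\end{thm}

The positivity assumption only fixes a sign, since $(\bar m,\theta)\mapsto(-\bar m,-\theta)$ preserves \eqref{ASE} and changes $\HH$ to $-\HH$. If $\bar m$ is constant, the equation is $\pa_t\theta=0$. The next theorem shows that the exponent and the range of $\delta$ are optimal. It follows from a flux estimate in the style of \cite{CCFS,IM2}.

\begin{thm}\label{rigid}
Let $\delta\in\R$ and $s>(\delta-1)/2$, and let $\theta\in L^3_{\rm loc}(\R;B^s_{3,\infty})$ be a weak solution.
\begin{enumerate}[(i)]
\item If $\delta\le1$ and $s>2\delta/3$, then $\HH(\theta(t))$ is constant almost everywhere.
\item If $\delta>1$ and $s>(1+\delta)/3$, then $\|\theta(t)\|_{L^2}$ is constant almost everywhere.
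\end{enumerate}
\end{thm}

\begin{rem}
For $\delta\le-3$ we have $2\delta/3\le(\delta-1)/2$. So $\HH$ is conserved in every class $C_tC^s$ that is contained in $C_tH^{(\delta-1)/2}$. For $\delta>1$, both $(\delta-1)/2$ and $(1+\delta)/3$ are smaller than $2\delta/3$. So a solution in $C_tC^s$ with compact support in time vanishes when $s$ is close to $2\delta/3$. Thus Theorem \ref{main} covers exactly those symbols for which the statement of Zhao's theorem is nonvacuous and true.
\end{rem}

\begin{rem}
Theorem \ref{main} also improves on \cite{Zhao} for $-1\le\delta\le0$. In \cite{GR,DLY,DGR,IL,Zhao} the solution depends on the H\"older exponent. For 2D Euler, (iii) gives a velocity with modulus of continuity $h^{1/3}\exp(C\sqrt{\log(1/h)\log\log(1/h)})$. Isett \cite{IsEnd} obtained a modulus of this form in three dimensions. Isett and Looi \cite{IL} identify the double-exponential growth of frequencies in the Newton step as an obstacle to such a result for SQG.
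\end{rem}

\subsection{Comments on previous works, difficulties, and new ideas}

We keep the Newton--Nash structure of \cite{GR}. A Newton perturbation first splits the stress into pieces with disjoint supports, and each piece is then cancelled by one wave. Four changes are needed.

\begin{enumerate}
\item \emph{Low frequencies.} If the pieces are separated in time only, the Newton perturbation contains all low frequencies. These become harder to control as $\delta$ decreases. We separate the pieces by travelling stripes in Lagrangian coordinates. The Newton perturbation is then concentrated in an annulus and is given by a finite Neumann series, without gluing. Du, Li and Ye \cite{DLY} use products of travelling profiles to prescribe the energy in 2D Euler. Correctors for travelling waves also appear in \cite{BV}.

\item \emph{Material derivatives.} We propagate Gevrey bounds for all spatial and material derivatives. By interpolation, a crude Gevrey bound and a sharp $L^\infty$ bound together give sharp bounds for all derivatives, up to logarithms. This replaces the mollification of the iterates and the trilinear estimates of \cite{Zhao}. It also permits the slow growth of frequencies used in \cite{IsEnd}.

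\item \emph{The range $0<\delta<1$.} The term $Tw\cdot\na\theta$ is now dispersive and must enter the phase of the wave $w$. In addition, the curvature of the phase produces a second harmonic that is too large to count as an error. We remove it by a corrector, as in a Stokes expansion. This requires division by a derivative of $\theta$, which has zeros. A new inductive hypothesis guarantees that the numerator is divisible by that derivative, up to an acceptable error.

\item \emph{The case $\delta=1$.} All harmonics now travel at the same speed, so the corrector is unavailable. Instead we choose the wave directions in one level set of $\bar m$ and use linear phases.
\end{enumerate}

\subsection{Further remarks}

We do not reach the exact endpoint $\theta\in L^\infty_tC^{2\delta/3}$. In our scheme the bound for the energy flux grows at every step, and the endpoint would require it to stay bounded. For $\delta>1$ we do not decide whether $\HH$ can vary while the $L^2$ norm is conserved.

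\subsection{Notations}

We write $\xi^\perp=(-\xi_2,\xi_1)$ and $a\odot b=\frac12(a\otimes b+b\otimes a)$. Homogeneous multipliers annihilate constants. A function is \emph{Gevrey} if $|\pa^\alpha G|\le C^{1+|\alpha|}|\alpha|!^2$. All fixed cutoffs are Gevrey, including the one that defines $\Delta_j$ for $j\ge0$.

Each step of the iteration has two large parameters $K\le\la$. We write
\[
f=\OO(F)\qquad\text{if}\qquad \|f\|_\infty\le K^CF .
\]
A function is \emph{$K$-Gevrey} if $|\pa^\alpha G|\le K^{C(1+|\alpha|)}|\alpha|!^2$. A function is \emph{negligible} if $\sup_t\|f(t)\|_{C^n}\le C_n\la^{-n}$ for all $n$. It is \emph{concentrated} in a set of frequencies if the rest of its Fourier series is negligible. In Sections \ref{sec-mult}--\ref{sec-nash} the constants $C$ depend only on the symbol. They are independent of the step, of time, and of the constants $C_0,C_1,C_*$ in Proposition \ref{step}.

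\section{Inductive bounds and the proof of the main theorem}

The scaling $\theta\mapsto a\theta(at,x)$ changes $e(t)$ to $a^2e(at)$. We may therefore assume that $0\le e<1$ and $|e'|\le1$.

\subsection{The relaxed equation}

Lemma \ref{alg} below attaches to $\bar m$ a space $V$ of symmetric matrices and a constant $c$, with $c=0$ unless $\delta=1$. Replacing $\bar m$ by $\bar m-c$ does not change the nonlinearity.

Since $\bar m$ need not be Gevrey, we approximate it at each step. Set $K=K(\la)=e^{\ell(\log\la)}$, where $\ell$ and the approximate symbol $\bar m_\la$ are defined as follows.

If $\bar m$ is analytic, let $\ell(x)=4\log(1+x)$ and $\bar m_\la=\bar m-c$. Otherwise, truncating the angular Fourier series of $\bar m-c$ at order $K$ causes an error of at most $A_nK^{-n}$ in $C^2(S^1)$, for every $n\ge1$ and some $A_n\ge1$. In that case let
\[
\ell(x)=4\log(1+x)+\inf_{n\ge1}\frac{50x+\log A_n}{n},
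\]
and let $\bar m_\la$ be the homogeneous symbol obtained by truncating at order $K(\la)$.

In both cases $\ell$ is increasing and concave, $\ell(x)=o(x)$, and $K\ge\log^4\la$. The symbol $\bar m_\la$ is real and even. On $\frac14\le|\xi|\le4$ it is $K$-Gevrey, and it is bounded in each $C^n$ uniformly in $\la$. Moreover,
\begin{equation}\label{approx}
\|\bar m_\la-(\bar m-c)\|_{C^2(S^1)}\le\la^{-50}.
\end{equation}
We consider smooth solutions on $\R\times\T^2$ of
\begin{equation}\label{relaxed}
D_t\theta=\ddiv R,\qquad D_t=\pa_t+u\cdot\na,\qquad u=\na^\perp\bar m_\la(D)\theta ,
\end{equation}
where $\theta$ has zero mean and $R$ takes values in $V$. The double divergence form goes back to \cite{IM}. We put $\HH_\la(\theta)=\frac12\int\theta\,(\bar m_\la(D)+c)\theta$.

\subsection{Inductive bounds}

Let $\sigma=1+\delta/3\in(0,4/3]$. Given a frequency $\la$, a frequency ratio $N$ and a stress size $r$, define
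\[
\eta=N^{-\sigma},\qquad \ve=N^{-\delta/3},\qquad \om^2=r\la^{3+\delta}/\eta,\qquad\Theta=\om\la^{-1-\delta},
\]
\[
[f]=\sup_{\alpha,n}\frac{\|\pa^\alpha D_t^nf\|_\infty}{\la^{|\alpha|}\om^n(|\alpha|+n)!^2}.
\]

\begin{defn}
A solution of \eqref{relaxed} has \emph{levels} $(\la,N,r)$ if the following hold.
\begin{itemize}
\item[(I1)] $[\na u]\le\om$, $[\na\theta]\le\la\Theta$ and $[R]\le r/K$.
\item[(I2)] If $e(t)\le r$, then $\theta(t)=0$ and $R(t)=0$. If $e(t)\ge r$, then $r/2\le e(t)-\HH_\la(\theta(t))\le4r$.
\item[(I3)] (Only for $0<\delta<1$.) Put $\vartheta=\theta/\Theta$. Then $|\{\na\vartheta,\vartheta\}|\le\ve\la^3$. For each entry $f$ of $\om^{-1}\na u$ and of $\la^{-2}\na^2\vartheta$ there is a function $f^\flat$ with
\[
[f^\flat]\le1,\qquad|\na f^\flat|\le\ve\la,\qquad|\na f-f^\flat\na\vartheta|\le\ve\la .
\]
\item[(I4)] (Only for $\delta=1$.) $|u|\le\om/(N\la)$.
\end{itemize}
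\end{defn}

Condition (I3) records that $\theta$ is locally close to a single sinusoidal wave.

\begin{prop}\label{step}
There are constants $2\le C_0\le C_1\le C_*$ and $\la_*$ with the following property. Suppose that
\begin{equation}\label{param}
\la\ge\la_*,\qquad K^{C_*}\le N\le\la^{1/10},\qquad r\le1,\qquad r\eta\om\ge1,
\end{equation}
and that $(\theta,R)$ has levels $(\la,N,r)$. Then there is $(\theta',R')$ with levels
\[
\la'=K^{C_0}N\la,\qquad N'=KN,\qquad r'=K^{C_1}\eta r\le r/100,
\]
such that
\begin{equation}\label{incr}
\la^2\|\Delta^{-1}(\theta'-\theta)\|_\infty+\la^{-1}\|\na(\theta'-\theta)\|_\infty\le N^C\Theta .
\end{equation}
\end{prop}

The definitions give
\begin{equation}\label{P}
\om'=P\om/\eta,\qquad r'\om'=K^{C_1}P\,r\om,\qquad\text{where }P^2=K^{C_1+3\sigma C_0+\sigma}.
\end{equation}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
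Take $\la_0$ large, $N_0=K(\la_0)^{C_*}$ and $r_0=1$. Then \eqref{param} holds, and $(\theta_0,R_0)=(0,0)$ has these levels. Define $(\la_q,N_q,r_q)$ by the recursion in Proposition \ref{step}. Write $x_q=\log\la_q$, $n_q=\log N_q$ and $\ell_q=\ell(x_q)$. We claim that
\begin{equation}\label{nq}
C_*\ell_q\le n_q\le\Xi(x_q),\qquad\Xi(x):=\sqrt{3x\ell(x)} .
\end{equation}
This holds for $q=0$. If it holds for $q$, then $x_q+n_q\le x_{q+1}\le x_q+2n_q$, and so
\[
n_{q+1}^2=(n_q+\ell_q)^2\le3\ell_q(x_q+n_q)\le3x_{q+1}\ell_{q+1}.
\]
By concavity, and since $\Xi(x)=o(x)$, we have $\ell_{q+1}\le\ell_q(1+2n_q/x_q)\le\ell_q(1+1/C_*)$. Hence $C_*\ell_{q+1}\le n_{q+1}$, which proves \eqref{nq}. By \eqref{P}, the product $r_q\eta_q\om_q$ increases. Thus \eqref{param} holds at every step, and we obtain a sequence $(\theta_q,R_q)$ with $r_q\to0$.

Put $s_0=2\delta/3\in(-2,1)$. By \eqref{P}, $r_q\om_q=\om_0(N_q/N_0)^C$. Since $\om_q^3=r_q\om_q(\la_q^3N_q)^\sigma$, we get $\Theta_q\le C\la_q^{-s_0}N_q^C$. Let $x=j\log2$ and $\epsilon=\min(2+s_0,1-s_0)>0$. Then \eqref{incr} and \eqref{nq} give
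\[
2^{js_0}\|\Delta_j(\theta_{q+1}-\theta_q)\|_\infty\le C\exp\big(C\Xi(x_q)-\epsilon|x_q-x|\big).
\]
The function $\Xi$ is increasing and concave, so $\Xi(x_q)\le\Xi(x)+\Xi(|x_q-x|)$. Also $x_{q+1}-x_q\ge1$. Therefore
\[
\sum_q\|\Delta_j(\theta_{q+1}-\theta_q)\|_\infty\le C2^{-js_0}e^{C\Xi(j\log2)} .
\]
So $\theta_q$ converges in $C_b(\R;C^s)$ for every $s<s_0$, and the limit $\theta$ satisfies (ii) and (iii).

Since $\delta>-3$, we have $(\delta-1)/2<s_0$, and the convergence also holds in $C_b(\R;H^{(\delta-1)/2})$. By \eqref{q}, \eqref{approx} and $R_q\to0$, the limit is a weak solution. Property (i) follows from (I2).

Finally let $\delta\le0$. For $(\delta-1)/2<s<s_0$, a paraproduct decomposition, using \eqref{q} and the corresponding bounds for derivatives of $q$, gives
\[
\|\pa_t\Delta_j\theta\|_\infty\le C2^{2j}\sum_{k\ge j}2^{k(\delta-1-2s)}+C2^{j(1-s)}\sum_{k\le j}2^{k(\delta-s)} .
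\]
As $\delta\le s_0$ and $s$ is arbitrarily close to $s_0$, it follows that $\|\pa_t\Delta_j\theta\|_\infty\le C_s2^{j(1-s)}$ for every $s<s_0$. Together with (ii) this gives (iv).
\end{proof}

\subsection{Technical outline of the proof}

We will set $\theta'=\theta+z+w$. The Newton perturbation $z$ has size $\eta\Theta$ and frequency slightly above $\la$. The Nash perturbation $w$ has frequency, velocity gradient and size
\[
\La=N\la,\qquad\Omega=\om/\eta,\qquad A=\Omega\La^{-1-\delta}.
\]
We will use the following consequences of the definitions:
\begin{equation}\label{id}
\begin{gathered}
\eta\Theta=\la^2r/\om,\qquad\la^{\delta-1}\eta\Theta^2=\La^{\delta-1}A^2=r,\qquad A=\ve^2\Theta,\\
\om A=\La^2r\eta,\qquad\ve/N=\eta\ge N^{-2}.
\end{gathered}
\end{equation}
By \eqref{param}, we also have $1\le\om\le\la^3$ and $r\eta\ge\la^{-3}$.

The goal is a new stress of size $\OO(r\eta)$. The transport error, the self-interaction of $z$, and the effect of $z$ on the phases all have this size. The second harmonic has size $r/N=r\eta/\ve$, so it needs a correction only when $\delta>0$.

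The constants are chosen in the order $C_0,C_1,C_*,\la_*$, after all the constants $C$. In particular, any fixed negative power of $N$ absorbs any factor $K^C$, and we may assume that $100\,r\eta\le r'\le r/100$.

\section{The anti-divergence operator and an algebraic lemma}

The stress produced by a plane wave is a multiple of
\[
M(\xi)=\xi^\perp\odot\na\bar m(\xi).
\]
The next lemma plays the role of the classification in \cite[Section 3]{Zhao}.

\begin{lem}\label{alg}
Let $\bar m$ be as in Theorem \ref{main}. There are unit vectors $\xi_1,\dots,\xi_d$ with $\bar m(\xi_j)>0$ such that the matrices $M(\xi_j)$ are linearly independent. Their span $V$, with orthogonal projection $\pi$, has the following properties.
\begin{enumerate}[(a)]
\item $\pi(k\otimes k)\ne0$ for all $k\in\R^2\setminus\{0\}$.
\item If $\delta<1$, then $M$ takes values in $V$. Either $V$ contains all symmetric matrices or $\bar m$ is analytic. We set $c=0$.
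\item If $\delta=1$, then all the $\bar m(\xi_j)$ have the same value, which we call $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta<1$. Let $V$ be the span of $\{M(\xi):\bar m(\xi)>0\}$, and choose a basis from this set with $|\xi_j|=1$. If $V$ contains all symmetric matrices, we are done.

Otherwise let $E\neq0$ be symmetric and orthogonal to $V$. Then $E\xi^\perp\cdot\na\bar m=0$ on $\{\bar m>0\}$. So $\bar m$ is constant on every orbit of $\dot\xi=E\xi^\perp$ that meets this open set. The matrix of this linear system has trace zero and determinant $\det E$. If $\det E\le0$, almost every orbit is unbounded. This is impossible because $\bar m\to0$ at infinity.

Hence $E$ is definite, the orbits are ellipses, and $\bar m$ is a positive multiple of $|\xi^\perp\cdot E\xi^\perp|^{(\delta-1)/2}$. This proves (b). Every nonzero symmetric matrix orthogonal to $V$ is definite, so (a) follows.

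Let $\delta=1$. Then $\bar m$ is a nonconstant function on the circle $S^1/\{\pm1\}$. By Sard's theorem it has a regular value $c>0$ strictly between its extrema. This value is attained at two nonparallel unit vectors $\xi_1,\xi_2$. Since $\xi\cdot\na\bar m=0$, the matrix $M(\xi_j)$ is a nonzero multiple of $\xi_j^\perp\otimes\xi_j^\perp$. No $k\ne0$ is parallel to both vectors, so (a) holds.
\end{proof}

Let $\RR$ be the multiplier with symbol $-\pi(k\otimes k)/|\pi(k\otimes k)|^2$. This symbol is $V$-valued, analytic, and homogeneous of degree $-2$. For every $f$ of zero mean, $\ddiv\RR f=f$.

In Sections \ref{sec-mult}--\ref{sec-nash} the step is fixed. \emph{There, $\bar m$, $T_0$, $T$, $M$ and $\HH$ refer to $\bar m_\la$ and $\HH_\la$.} The objects $V$, $\xi_j$, $c$ and $\RR$ are unchanged.

\section{Gevrey bounds and Fourier multiplier analysis}\label{sec-mult}

\subsection{Regular functions}

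For a function on a subset of Euclidean space, put
\[
\|F\|_\rho=\sum_\alpha\frac{\rho^{|\alpha|}}{\alpha!\,|\alpha|!}\|\pa^\alpha F\|_\infty .
\]
Let $\|F\|_\rho'$ be the same sum without $\alpha=0$. For vectors we take the maximum over the components. For $\tilde\rho<\rho$,
\begin{equation}\label{gev}
\|FG\|_\rho\le\|F\|_\rho\|G\|_\rho,\qquad
\|\pa F\|_{\tilde\rho}\le\frac{C\rho}{(\rho-\tilde\rho)^2}\|F\|_\rho,\qquad
\|G\circ F\|'_\rho\le\|G\|'_{\|F\|'_\rho}.
\end{equation}
The last inequality follows by composing Taylor series, since $(j_1+\dots+j_k)!\ge k!\,j_1!\cdots j_k!$ when all $j_i\ge1$.

Suppose that a vector field satisfies $\|v(t)\|'_\rho\le L\rho$ for $\rho\le\rho_0$. Then its flow satisfies $\|Y(t)\|'_\rho\le\rho e^{L|t|}$ as long as the right side is at most $\rho_0$. This follows from \eqref{gev} and Gronwall's inequality, applied to truncated sums. Parameters can be treated as additional unknowns, and so can the final time after rescaling. This is the classical Gevrey theory of ODEs \cite{Kom}, with constants that depend only on the bounds for the data.

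\begin{defn}
Let $u$ be smooth and divergence free, let $D_t=\pa_t+u\cdot\na$, and let $1\le\nu,\mu\le\la^C$. A function $f$ is \emph{regular} for $(u,\nu,\mu)$ if
\begin{equation}\label{reg}
|\pa^\alpha D_t^nf|\le CF\,(K^C\nu)^{|\alpha|}(K^C\mu)^n(|\alpha|+n)!^2\qquad\text{for all }\alpha,n,
\end{equation}
with $F=\la^C$. The triple is a \emph{frame} if $\na u$ is regular and $\na u=\OO(\mu)$.
\end{defn}

Increasing $\nu$ or $\mu$ preserves both notions. Regularity carries almost no information on the size of $f$. The next lemma recovers that information from the supremum norm.

\begin{lem}\label{bern}
If $f$ is regular and $|f|\le F$ with $F\ge\la^{-C}$, then \eqref{reg} holds with this $F$. In particular, $\na f=\OO(\nu F)$ and $D_tf=\OO(\mu F)$.
\end{lem}

\begin{proof}
Let $g$ be a function on $\R$ with $|g|\le F$ and $|g^{(n)}|\le\la^CFb^nn!^2$. Put $L=\lceil\log\la\rceil\le K$. Kolmogorov's inequality \cite{Kol} gives
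\[
\|g^{(n)}\|_\infty\le2\|g\|_\infty^{1-1/L}\|g^{(nL)}\|_\infty^{1/L}\le CFb^n(nL)^{2n}\le CF(9L^2b)^nn!^2 .
\]
Apply this to $f$ along the trajectories of $u$, then to $D_t^nf$ in $x_1$, and then to $\pa_1^kD_t^nf$ in $x_2$. The factorials can be separated because $k!\,n!\le(k+n)!\le2^{k+n}k!\,n!$.
\end{proof}

Suppose $f$ is regular only on a time interval of length at least $K^{-C}/\mu$. Multiplying by a cutoff, we get the same conclusion after shortening the interval by any fixed proportion. We will use Lemma \ref{bern} often and without further mention.

\begin{lem}\label{chart}
Let $(u,\nu,\mu)$ be a frame. Let $I\ni t_0$ be an interval with $|I|\le1/\mu$ and $|I|\|\na u\|_\infty\le1/10$. Let $X(y,t)$ be the flow of $u$ starting at $t_0$, and let $\Phi=X^{-1}$. Denote by $\|f\|_{X,\rho}$ the norm $\|\cdot\|_\rho$ of $f\circ X$ in the variables $(\nu y,\mu t)$, $t\in I$.

Then $\|(\na X)\circ\Phi\|_{X,\rho}+\|\na\Phi\|_{X,\rho}\le C$ for some $\rho=K^{-C}$. Moreover, \eqref{reg} holds on $I$ if and only if $\|f\|_{X,\rho}\le CF$ for some $\rho=K^{-C}$.
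\end{lem}

\begin{proof}
By Lemma \ref{bern}, in the unscaled space variable we have $\|u(t)\|'_\rho\le\rho/|I|$ for $\rho\le K^{-C}/\nu$. Hence $\|X(t)\|'_\rho$ and $\|\Phi(t)\|_\rho'$ are at most $3\rho$ for $\rho\le K^{-C}/\nu$. Since $\pa_t^n(f\circ X)=(D_t^nf)\circ X$, composition in space gives the equivalence. The bound for $\na X$ then follows from the linear equation $\pa_t\na X=(\na u\circ X)\na X$. Finally, $\na\Phi\circ X$ is the adjugate of $\na X$.
\end{proof}

\begin{lem}\label{closure}
The following hold in any frame.
\begin{enumerate}[(a)]
\item Sums, products, $\na$, $D_t$ and spatial means preserve regularity.
\item Let $\na f=\OO(\nu)$ and $D_tf=\OO(\mu)$ be regular. If $\na G$ is $K$-Gevrey on the range of $f$ and $|G(f)|\le\la^C$, then $G(f)$ is regular.
\item If $D_tf$ is regular on an interval $I$ as in Lemma \ref{chart} and $f(t_0)=0$, then $f$ is regular on $I$.
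\item Let $v=\OO(\mu/\nu)$ be regular and divergence free. Then $(u+v,\nu,\mu)$ is a frame, and regular functions remain regular in it.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a)--(c) follow from \eqref{gev} in the coordinates of Lemma \ref{chart}, which preserve area.

For (d), the flow of $u+v$ starting at $t_0$ is $X\circ Y$, where $Y$ is the flow of $(\na X)^{-1}(v\circ X)$. In the variables $(\nu y,\mu t)$, this field has norm at most $K^C$ for some $\rho=K^{-C}$. So $Y-y$ is $K$-Gevrey in these variables near $t_0$, and \eqref{gev} applies to $(f\circ X)\circ Y$. At $t=t_0$, the derivative $\pa_y^\alpha\pa_t^n$ of this function equals $\pa^\alpha(D_t+v\cdot\na)^nf$. Since $t_0$ is arbitrary, $f$ is regular for the new triple. This applies in particular to $f=\na(u+v)=\OO(\mu)$.
\end{proof}

The next proof writes a convolution in Lagrangian coordinates, as in the study of particle trajectories; see for example \cite{CVW}.

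\begin{lem}\label{mult}
Let $p$ be homogeneous of degree $s$ and $K$-Gevrey on $\frac14\le|\xi|\le4$. In the setting of Lemma \ref{chart}, for all $\rho\le K^{-C}$, $j\ge0$ and $\zeta\in\Z^2$,
\[
\big\|e^{-\ii\zeta\cdot\Phi}p(D)\Delta_j(fe^{\ii\zeta\cdot\Phi})\big\|_{X,\rho}\le K^C2^{js}\|f\|_{X,\rho}.
\]
Consequently $p(D)$ preserves regularity.
\end{lem}

\begin{proof}
Let $2^{j(s+2)}k(2^j\cdot)$ be the kernel of $p(D)\Delta_j$ on $\R^2$. We have $X(y)-X(y-h)=Bh$ with $B=\int_0^1\na X(y-\varsigma h,t)\,d\varsigma$. The function to be estimated, composed with $X$, is therefore
\[
\int_{\R^2}2^{j(s+2)}k(2^jBh)\,e^{-\ii\zeta\cdot h}(f\circ X)(y-h,t)\,dh .
\]
Uniformly in $h$, we have $|B-\mathrm{Id}|\le1/4$ and $\|B\|'_\rho\le K^C\rho$.

The Fourier transform of $h\mapsto k(Bh)$ is $(\det B)^{-1}\hat k(B^{-T}\xi)$. It is $K$-Gevrey in $(B,\xi)$ and compactly supported in $\xi$. So $B\mapsto(1+|h|)^3k(Bh)$ is $K$-Gevrey, uniformly in $h$. By \eqref{gev}, $\|k(2^jBh)\|_\rho\le K^C(1+2^j|h|)^{-3}$, and the estimate follows.

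For the last assertion, write $p(D)=(p(D)\Delta^{-n})\Delta^n$ with $2n>s$, and sum over $j$.
\end{proof}

\subsection{Oscillatory functions}

Put $J=\lceil\log^2\la\rceil\le K$. Integrating by parts $J$ times shows that a regular function is concentrated in $|k|\le K^C\nu$.

For an even Schwartz function $\GG$ we have the Irving--Kirkwood identity \cite{IK}
\begin{equation}\label{IK}
\begin{gathered}
\{\GG*f,g\}+\{\GG*g,f\}=\ddiv B_\GG(f,g),\\
B_\GG(f,g)(x)=-\int_{-1/2}^{1/2}\int_{\R^2}h\odot\na^\perp\GG(h)\,f(x+\varsigma h+\tfrac h2)\,g(x+\varsigma h-\tfrac h2)\,dh\,d\varsigma .
\end{gathered}
\end{equation}
Indeed, the integral of the left side against a test function $\varphi$ is
\[
-\iint(\na\varphi(x)-\na\varphi(y))\cdot\na^\perp\GG(x-y)f(x)g(y)\,dx\,dy,
\]
and one applies the fundamental theorem of calculus to $\na\varphi$.

Parts (b) and (c) of the next lemma are versions of the microlocal lemmas of \cite{IV,IM}.

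\begin{lem}\label{wave}
Let $a$ and $\na\phi$ be regular in a frame with $\nu=\la$, where $\phi$ is real. Suppose that $|\na\phi-\xi|\le1/100$ for a unit vector $\xi$, and that $|a|\le F$ with $F\ge\la^{-C}$. Let $W=ae^{\ii L\phi}$ be periodic, where $K^{C'}\la\le L\le\la^2$ and $C'$ is large in terms of the regularity constants.
\begin{enumerate}[(a)]
\item $W$ is concentrated in $|k-L\xi|\le L/10$.
\item $T_0W=(\bar m(L\na\phi)a+\tilde a)e^{\ii L\phi}$, where $\na^n\tilde a=\OO(\la^{n+1}L^{\delta-2}F)$ for $n\le3$.
\item If $a$ is real, then up to negligible terms
\begin{align*}
\{T_0W,\overline W\}+\{T_0\overline W,W\}&=\ddiv\big(a^2M(L\na\phi)+\OO(\la^2L^{\delta-3}F^2)\big),\\
\int\overline W\,T_0W&=\int a^2\bar m(L\na\phi)+\OO(\la^2L^{\delta-3}F^2).
\end{align*}
\item Let $W'$ be a second such wave, with comparable frequency, whose support is at distance at least $K^{-C}/\la$ from that of $W$. Then the formulas in (c) hold with $W'$ in place of $\overline W$ and with no main terms.
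\end{enumerate}
The tensors in (c) and (d) have gradients bounded by $\la^C$.
\end{lem}

\begin{proof}
(a) Let $|k-L\xi|\ge L/10$. The derivative of $L\phi-k\cdot x$ in the direction of $L\xi-k$ is $|L\xi-k|(1+\psi)$, where $\psi$ is regular and $|\psi|\le1/10$. Integrate by parts $J$ times in this direction. Each time use \eqref{gev} with a loss $\rho/(2J)$ in the radius. This gives $|\widehat W(k)|\le\la^C(K^C\la/|k-L\xi|)^J$, which suffices.

By (a), up to negligible terms we may replace $T_0$ by convolution with $\GG=L^{\delta+1}\GG_1(L\,\cdot)$. Here $\widehat\GG_1$ is $\bar m$ times a fixed even cutoff to a large annulus. So $\GG_1$ is even and bounded in the Schwartz class.

(b) Let $\mathfrak r(x,h)=\phi(x-h)-\phi(x)+h\cdot\na\phi(x)$. Then $|\na_x^n\mathfrak r|\le K^C\la^{n+1}|h|^2$ for $n\le3$, and up to a negligible term
\[
\tilde a(x)=\int\GG(h)e^{-\ii Lh\cdot\na\phi(x)}\big(a(x-h)e^{\ii L\mathfrak r}-a(x)\big)\,dh .
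\]
The bracket is at most $K^CF\la|h|(1+L|h|)$. Each derivative in $x$ costs at most $K^C\la(1+L|h|)^2$. Integrating in $h$ proves (b).

(c) Since $a$ is real, Taylor expansion about the midpoint gives
\[
\big|W(x+\tfrac h2)\overline W(x-\tfrac h2)-a^2(x)e^{\ii Lh\cdot\na\phi(x)}\big|\le K^CF^2\la^2|h|^2(1+L|h|).
\]
Integration against $\GG(h)$ proves the second formula.

For the first, use this expansion at $x+\varsigma h$ in \eqref{IK}, and expand the main term in $\varsigma$. The linear term integrates to zero. The remainder is at most $K^CF^2\la^2|h|^2(1+L|h|)^2$. Finally,
\[
-\int h\odot\na^\perp\GG(h)e^{\ii h\cdot\zeta}\,dh=\zeta^\perp\odot\na\widehat\GG(\zeta),
\]
which equals $M(\zeta)$ at $\zeta=L\na\phi(x)$.

(d) Only $|h|\ge K^{-C}/\la$ contributes to the integrals. So we may insert the factor $(K^C\la|h|)^2$ in the trivial bound.

The bound on the gradients follows by differentiating \eqref{IK}.
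\end{proof}

We write $f\equiv g$ if $\RR(f-g)=\OO(r\eta)$. Each of the following conditions implies $f\equiv0$.
\begin{itemize}
\item[(E1)] $f$ is negligible or depends only on time.
\item[(E2)] $f=\ddiv S$ with $S=\OO(r\eta)$ and $|\na S|\le\la^C$.
\item[(E3)] $f=\OO(\om A)$ and $f$ is concentrated in $|k|\ge\La/2$.
\end{itemize}
For (E2), the operator $\RR\ddiv$ has order zero, so a dyadic decomposition loses only $C\log\la$. For (E3), use $\om A=\La^2r\eta$.

\section{The Newton step}

By (I1), $(u,\la,\om)$ is a frame. Until Section \ref{close}, regularity refers to this frame. Put
\[
\tau=(K\om)^{-1},\qquad t_i=i\tau,\qquad I_i=[t_i-3\tau,t_i+3\tau]\qquad(i\in\Z).
\]
Let $\Phi_i$ be the inverse flow of $u$ starting at $t_i$. On $I_i$ we have $|\na\Phi_i-\mathrm{Id}|\le C/K$. When applying Lemma \ref{bern} we shorten $I_i$ a bounded number of times, always keeping $[t_i-2\tau,t_i+2\tau]$ in its interior. The waves are indexed by $\iota=(i,j)$ with $1\le j\le d$.

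\subsection{The phases}

The phases are needed twice, before and after the Newton perturbation is added.

\begin{lem}\label{phase}
Fix $\iota=(i,j)$. Let $z$ be regular, with
\begin{equation}\label{zsize}
z=\OO(\eta\Theta),\qquad Tz=\OO(\eta\om/\la).
\end{equation}
There is a real function $\phi^z$, defined for $t\in I_i$, such that $e^{\ii\La\phi^z}$ is periodic and $\na\phi^z$, $D_t\phi^z$ are regular. With $\kappa=\bar m(\La\na\phi^z)$, it satisfies
\begin{gather}
|\na\phi^z-\xi_j|\le C/K,\qquad\na\phi^z-\na\phi^0=\OO(\eta),\label{stab}\\
(D_t+Tz\cdot\na)\phi^z+\kappa\{\phi^z,\theta+z\}=\OO(\om/\La).\label{eik}
\end{gather}
\end{lem}

\begin{proof}
Choose $\xi\in\La^{-1}\Z^2$ with $|\xi-\xi_j|\le1/\La$.

If $\delta=1$, take $\phi^z=\xi\cdot x$. Then $|\kappa|\le C/\La$ by Lemma \ref{alg}(c) and \eqref{approx}. Estimate \eqref{eik} follows from (I4), $\eta\le1/N$ and $\la\Theta\le\om$.

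Let $\delta<1$. Put $\epsilon_0=\eta+N^{\delta-1}$ and
\[
F^z(x,t,p)=Tz\cdot p+\La^{\delta-1}\bar m(p)\,p^\perp\cdot\na(\theta+z).
\]
For $p$ near the unit circle, $F^z$ and $\pa_pF^z$ are $\OO(\epsilon_0\om/\la)$, and $F^z-F^0=\OO(\eta\om/\la)$. Define
\begin{equation}\label{picard}
\phi_0=\xi\cdot\Phi_i,\qquad D_t\phi_{n+1}=-F^z(x,t,\na\phi_n),\qquad\phi_{n+1}(t_i)=\xi\cdot x .
\end{equation}
By induction, using Lemmas \ref{bern} and \ref{closure}, the difference $\phi_{n+1}-\phi_n$ is periodic, regular, and $\OO(\epsilon_0^{n+1}/\la)$ for each fixed $n$. In the same way, the iterates for $z$ and for $0$ differ by $\OO(\eta/\la)$. This gives \eqref{stab} for every fixed iterate.

For $\phi_n$, the left side of \eqref{eik} is $D_t(\phi_n-\phi_{n+1})=\OO(\epsilon_0^{n+1}\om/\la)$. Take $\phi^z=\phi_n$, where $n$ is fixed with $n\min(\sigma,1-\delta)\ge1$.
\end{proof}

The next lemma is the divisibility property that we need for the second harmonic.

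\begin{lem}\label{divis}
There is a regular real function $\beta=\OO(1)$ on $I_i$, which vanishes unless $0<\delta<1$, such that
\begin{equation}\label{kappa}
\na\kappa=\kappa\beta\,\Theta^{-1}\na(\theta+z)+\OO(\ve\la\La^{\delta-1}).
\end{equation}
\end{lem}

\begin{proof}
If $\delta\le0$, then $\ve\ge1$. If $\delta=1$, then $\na\kappa=0$. In both cases $\beta=0$ works.

Let $0<\delta<1$. Let $\EE_0$ be the class of regular functions on $I_i$ of size $\OO(1)$. Let $\EE_{k+1}$ consist of those $f\in\EE_0$ for which
\[
\na f=f^\flat\na\vartheta+\OO(\ve\la)\qquad\text{for some }f^\flat\in\EE_k .
\]
By induction on $k$, these classes decrease and are closed under sums, products, and composition with $K$-Gevrey functions. Each contains all regular functions of size $\OO(\ve)$.

By (I3), the entries of $U=\om^{-1}(\na u)^T$ and of $\la^{-2}\na^2\vartheta$ lie in every $\EE_k$. The bound on $\{\na\vartheta,\vartheta\}$ gives
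\[
\na(\pa_a\vartheta\,\pa_b\vartheta)=2\,\pa_a\pa_b\vartheta\,\na\vartheta+\OO(\ve\la^3).
\]
So the entries of $\la^{-2}\na\vartheta\otimes\na\vartheta$ also lie in every $\EE_k$.

\emph{Claim.} If $(D_t+\om U)p=\om g$ with $g\in\EE_k$, and $p(t_i)$ is a bounded constant vector, then $p\in\EE_k$.

For $k=0$ this follows from $\pa_t((\na X)^Tp\circ X)=\om(\na X)^Tg\circ X$. For $k\ge1$ we already know that $p\in\EE_{k-1}$. Define $p^\flat$ by
\[
(D_t+\om U)p^\flat=\om(g^\flat-U^\flat p),\qquad p^\flat(t_i)=0 .
\]
By induction, $p^\flat\in\EE_{k-1}$. From \eqref{relaxed} and \eqref{id} we have $D_t\vartheta=\OO(\eta\om)$, and $\eta\le\ve$. Hence $Z_a=\pa_ap-p^\flat\pa_a\vartheta$ satisfies
\[
(D_t+\om U)Z_a+\sum_b(\pa_au^b)Z_b=\OO(\om\ve\la),\qquad Z_a(t_i)=0 .
\]
Gronwall's inequality gives $Z_a=\OO(\ve\la)$, which proves the claim.

Now let $p_n=\na\phi_n$, where $\phi_n$ are the iterates \eqref{picard} for $z=0$. By the claim, $p_0$ lies in every $\EE_k$. Suppose that $p_n\in\EE_{k+1}$, and put $Q=\bar m(p_n)p_n^\perp\in\EE_{k+1}$. Then
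\begin{align*}
(D_t+\om U)p_{n+1}&=-\om N^{\delta-1}\la^{-2}\na(Q\cdot\na\vartheta),\\
\la^{-2}\na(Q\cdot\na\vartheta)&=\la^{-2}(\na^2\vartheta)Q+\la^{-2}(\na\vartheta\otimes\na\vartheta)Q^\flat+\OO(\ve)\in\EE_k .
\end{align*}
So $p_{n+1}\in\EE_k$. Only a fixed number of iterates is used, and therefore $\na\phi^0\in\EE_1$.

Since $\bar m$ is bounded below near $\xi_j$, we may take $\beta=(\log\bar m(\na\phi^0))^\flat$. This proves \eqref{kappa} for $z=0$. By \eqref{zsize} and \eqref{stab}, passing to a general $z$ costs $\OO(\eta\la\La^{\delta-1})$.
\end{proof}

From now on $\phi_\iota$ denotes the phase $\phi^0$ with index $\iota$.

\subsection{The amplitudes}

Let $\bar e$ be the mollification of $e$ at scale $1/\om$ with a nonnegative Gevrey kernel. It is regular, $|\bar e'|\le1$, and $|e-\bar e|\le1/\om\le r\eta$. The function $\bar E=\bar e-\HH(\theta)$ is regular by Lemmas \ref{closure} and \ref{mult}, and $|\bar E|\le5r$ by (I2).

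Let $\zeta_0$ be a cutoff with values in $[0,1]$ that equals $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. The amount to be added to the Hamiltonian is
\begin{equation}\label{Estar}
E_*=\zeta^2(\bar E-r'),\qquad\zeta=\zeta_0(\bar e/r').
\end{equation}
On the open set $\{e>r/2\}$ we have $\zeta=1$ and $r/4\le E_*\le5r$. On the open set $\{e<r\}$ we have $\bar E=\bar e$ and $R=0$. There,
\[
\sqrt{E_*}=\sqrt{r'}\,G(\bar e/r'),\qquad G(x)=\zeta_0(x)\sqrt{x-1},\qquad|\bar e'|/r'\le\om ,
\]
where $G=0$ for $x\le2$. By Lemma \ref{closure}(b), the functions $\sqrt{E_*}$ and $R/E_*$ are regular. The latter is taken to be zero on $\{e<r\}$, and $|R/E_*|\le4/K$.

By \eqref{stab}, for each $i$ the matrices $\pi M(\na\phi_{ij})$ form a basis of $V$ close to the basis in Lemma \ref{alg}. Let $\mathcal L_{ij}$ be the dual basis, which is regular. Let $M_*$ be the sum of the basis matrices in Lemma \ref{alg}. Then $\mathcal L_{ij}(M_*)$ is close to $1$.

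Choose cutoffs $\chi_i(t)=\chi((t-t_i)/\tau)$ with $\operatorname{supp}\chi\subset(-\frac23,\frac23)$ and $\sum\chi_i^2=1$. Define $\varrho(t)$ by the linear equation
\[
\sum_\iota\chi_i^2\int_{\T^2}\mathcal L_\iota(\varrho M_*-R/E_*)\,\big(\bar m(\na\phi_\iota)+c\big)\,dx=1 .
\]
The functions $\bar m(\na\phi_\iota)+c$ lie between two positive constants. So $\varrho$ and $\mathcal L_\iota(\varrho M_*-R/E_*)$ are regular and also lie between two positive constants. Put
\[
\gamma_\iota=\chi_i\sqrt{E_*}\,\big(\mathcal L_\iota(\varrho M_*-R/E_*)\big)^{1/2},\qquad S_\iota=\gamma_\iota^2M(\na\phi_\iota).
\]
These are regular, $\gamma_\iota=\OO(\sqrt r)$, and
\begin{equation}\label{decomp}
\sum_\iota S_\iota=\varrho E_*M_*-R+\OO(r\eta),\qquad\sum_\iota\int\gamma_\iota^2\big(\bar m(\na\phi_\iota)+c\big)=E_* .
\end{equation}
The error term comes from $(1-\pi)M(\na\phi_\iota)$. For $\delta<1$ this matrix vanishes by Lemma \ref{alg}(b). For $\delta=1$ it is at most $C/\La\le\eta$.

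\subsection{Construction of the Newton perturbation}

\begin{lem}\label{newton}
Let $S=\OO(r)$ be a regular real tensor supported in $|t-t_i|\le2\tau$. Let $g$ be a fixed real, $2\pi$-periodic Gevrey function of zero mean. Let $C'$ be sufficiently large in terms of the regularity constants of $S$, and put
\[
\nu=\lceil K^{C'}\la\rceil,\qquad\mu=K^{3C'}\om,\qquad\Psi=\nu\Phi_i^1-\mu t ,
\]
where $\Phi_i^1$ is the first component of $\Phi_i$. Then there is a regular real function $z=\OO(\eta\Theta)$ of zero mean, concentrated in $|k|\ge\nu/2$, such that
\[
D_tz+Tz\cdot\na\theta-\ddiv\big(g(\Psi)S\big)
\]
is negligible. The time support of $z$ is contained in that of $S$.
\end{lem}

\begin{proof}
In this proof, $C$ and $\rho=K^{-C}$ are independent of $C'$. The Fourier coefficients of $g$ satisfy $|g_n|\le Ce^{-\sqrt{|n|}/C}$. Since $K\ge\log^4\la$, the modes with $|n|>K$ contribute a negligible term. For $0<|n|\le K$, write
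\[
\ddiv(Se^{\ii n\Psi})=f_ne^{\ii n\Psi},\qquad\|f_n\|_{X,\rho}\le K^C\nu^2r .
\]
Let $T_>=\sum_{2^j\ge\la}\Delta_jT$, and define
\[
L_nf=D_tf+e^{-\ii n\Psi}\,\na\theta\cdot T_>(fe^{\ii n\Psi}).
\]
Write $T_>=(T_>\Delta^{-1})\Delta$, and conjugate both factors by $e^{\ii n\Psi}$. By Lemma \ref{mult}, the first factor has norm at most $K^C\la^{\delta-2}$. By \eqref{gev}, with a loss $\rho/(2J)$ in the radius, the second has norm at most $K^C\nu^2$, and $D_t$ has norm at most $K^C\om$. Since $\|\na\theta\|_{X,\rho}\le C\om\la^{-\delta}$, we obtain, for $\rho/2\le\tilde\rho\le\rho$,
\[
\|L_nf\|_{X,\tilde\rho-\rho/(2J)}\le K^C\om(\nu/\la)^2\|f\|_{X,\tilde\rho}\le\tfrac12\mu\|f\|_{X,\tilde\rho}.
\]
Set $z_n=-\sum_{l=0}^{J-1}(\ii n\mu)^{-l-1}L_n^lf_n$. Then $\|z_n\|_{X,\rho/2}\le K^C\nu^2r/\mu=\OO(\eta\Theta)$, and
\[
(D_t+\na\theta\cdot T_>)(z_ne^{\ii n\Psi})=\big(f_n-(\ii n\mu)^{-J}L_n^Jf_n\big)e^{\ii n\Psi}.
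\]
The last term in the bracket has norm at most $2^{-J}\la^C$, so it is negligible.

The sum $z=\sum_{0<|n|\le K}g_nz_ne^{\ii n\Psi}$ is real and regular. By Lemma \ref{wave}(a) it is concentrated in $|k|\ge\nu/2$, so $T_>$ may be replaced by $T$. Its mean is negligible. Integrating the equation in space shows that the time derivative of the mean is negligible too, so we may subtract the mean. All the operations used are local in time.
\end{proof}

Fix $2\pi$-periodic Gevrey functions $g_0,\dots,g_d$ with disjoint supports and mean square one. Let $\Psi_i$ be the phase in Lemma \ref{newton}, with one value of $C'$ for even $i$ and a larger value for odd $i$. Define
\[
\Gamma_{ij}=g_0(\Psi_{i-1})\,g_j(\Psi_i).
\]
At each time, only two consecutive values of $i$ are active. Since $g_j(\Psi_i)g_{j'}(\Psi_i)=0$ for $0\le j<j'\le d$, the functions $\chi_i\Gamma_{ij}$ have disjoint supports. At each time these supports are at distance at least $K^{-C}/\la$ from one another.

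Denote the two factors of $\Gamma_\iota^2$ by $G_{\rm e}$ and $G_{\rm o}$, according to the parity of the index of their phase. Then
\begin{equation}\label{split}
\Gamma_\iota^2-1=(G_{\rm e}-1)+(G_{\rm o}-1)G_{\rm e}.
\end{equation}
Apply Lemma \ref{newton} to the first term with $S=-S_\iota$, and to the second with $S=-G_{\rm e}S_\iota$. The constant $C'$ for even indices is fixed first. Let $z$ be the sum of all the resulting functions. At each time this sum has a bounded number of terms.

The function $z=\OO(\eta\Theta)$ is regular and concentrated in $\la\le|k|\le K^C\la$. Hence it satisfies \eqref{zsize}. We take both values of $C'$ so large that the following quantities are negligible:
\begin{equation}\label{orth}
\int z\,(T_0+c)\theta,\qquad\int(\Gamma_\iota^2-1)\gamma_\iota^2\big(\bar m(\na\phi_\iota)+c\big).
\end{equation}
For the first, this holds because $z$ and $\theta$ are then concentrated in disjoint sets. For the second, use \eqref{split} and Lemma \ref{wave}(a).

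Apply \eqref{IK} to $z$, with $\bar m$ cut off smoothly to the annulus in which $z$ is concentrated. The kernel satisfies $\int|h||\na\GG|=\OO(\la^{\delta-1})$. So $B_\GG(z,z)=\OO(\la^{\delta-1}\eta^2\Theta^2)=\OO(r\eta)$, and $\{T_0z,z\}\equiv0$.

Put $\bar\theta=\theta+z$, $\bar u=T\bar\theta$ and $\bar D_t=\pa_t+\bar u\cdot\na$. Since $\varrho E_*M_*$ is constant in space, \eqref{decomp} gives
\begin{equation}\label{afternewton}
\bar D_t\bar\theta\equiv\ddiv\Big(R-\sum_\iota(\Gamma_\iota^2-1)S_\iota\Big)\equiv-\ddiv\sum_\iota\Gamma_\iota^2S_\iota .
\end{equation}

\section{The Nash step}\label{sec-nash}

\subsection{The Nash perturbation}

Let $\bar\phi_\iota=\phi^z$, $\kappa_\iota$ and $\beta_\iota$ be given by Lemmas \ref{phase} and \ref{divis} for the function $z$ just constructed. We often omit the index $\iota$. Put
\[
a_0=\La^{(1-\delta)/2}\Gamma\gamma=\OO(A),\qquad b=\frac{\beta}{(2^\delta-2)\Theta},
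\]
with $b=0$ unless $0<\delta<1$. Define
\[
a_1=a_0\bigg(\frac2{1+\sqrt{1+2^{\delta+1}b^2a_0^2}}\bigg)^{1/2},\qquad a_2=b\,a_1^2 .
\]
These functions are real and regular, and their supports lie in that of $a_0$. They satisfy
\begin{equation}\label{amp}
a_1=\OO(A),\qquad a_2=\OO(\min(1,\ve^2)A),\qquad a_1^2+2^{\delta-1}a_2^2=a_0^2 .
\end{equation}
For $n=\pm1,\pm2$, let
\[
W_{\iota,n}=a_{\iota,|n|}\,e^{\ii n\La\bar\phi_\iota}.
\]
By Lemma \ref{wave}(a), $W_{\iota,n}$ is concentrated in $|k-n\La\xi_j|\le|n|\La/10$. Let $w$ be the sum of all the $W_{\iota,n}$ minus its mean, which is negligible. With $T'=\na^\perp\bar m_{\la'}(D)$, define
\[
\theta'=\bar\theta+w,\qquad u'=T'\theta',\qquad R'=\RR(\pa_t\theta'+u'\cdot\na\theta').
\]
Then \eqref{relaxed} holds at the new level. The sizes and frequencies of $z$ and $w$ give \eqref{incr}.

Since $\la\Theta=N^{2\delta/3-1}\La A$, we have $\na\theta'=\OO(\La A)$. Since $A\le\La^2$, we also have $\|\theta'\|_{C^5}\le\la^{10}$. By \eqref{approx},
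\begin{equation}\label{change}
\|(T'-T)\theta'\|_{C^2}+\|(T'-T)\theta'\cdot\na\theta'\|_\infty+|\HH_{\la'}(\theta')-\HH_\la(\theta')|\le C\la^{-30}.
\end{equation}
This is smaller than every error allowed below.

\subsection{Estimates for the new stress}

\begin{lem}\label{stress}
$R'=\OO(r\eta)$.
\end{lem}

\begin{proof}
By \eqref{change} it suffices to show that
\[
\bar D_t\bar\theta+\big(\bar D_tw+\{T_0w,\bar\theta\}\big)+\{T_0w,w\}\equiv0 .
\]

\emph{The linear terms.} We have $\bar D_ta_{|n|}=\OO(\om A)$. By Lemma \ref{wave}(b),
\[
\{T_0W_n,\bar\theta\}=\ii n\La|n|^{\delta-1}\kappa\{\bar\phi,\bar\theta\}W_n+\OO(\la^2\Theta\La^{\delta-1}A).
\]
Here $\la^2\Theta\La^{\delta-1}=\om N^{\delta-1}\le\om$. Together with \eqref{eik}, this gives
\[
\bar D_tW_n+\{T_0W_n,\bar\theta\}=\ii n\La(|n|^{\delta-1}-1)\kappa\{\bar\phi,\bar\theta\}W_n+\OO(\om A).
\]
The left side and the main term are concentrated in $|k|\ge\La/2$, so (E3) applies to the remainder. The main term vanishes for $n=\pm1$. By the definition of $a_2$,
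\begin{equation}\label{lin}
\bar D_tw+\{T_0w,\bar\theta\}\equiv2\operatorname{Re}\sum_\iota\ii\La\kappa\beta\,\Theta^{-1}\{\bar\phi,\bar\theta\}\,a_1^2e^{2\ii\La\bar\phi}.
\end{equation}

\emph{Different indices.} By Lemma \ref{wave}(d), the interactions between different indices $\iota$ give a stress of size $\OO(rN^{-2})$. Since $N^{-2}\le\eta$, they satisfy (E2).

\emph{Nonzero harmonics.} Fix $\iota$, and let $n+l\ne0$. Then $\{T_0W_n,W_l\}$ is concentrated in $|k|\ge\La/2$. Writing $T_0W_n=c_ne^{\ii n\La\bar\phi}$, we have
\[
\{T_0W_n,W_l\}=\big(\ii l\La a_{|l|}\{c_n,\bar\phi\}+\ii n\La c_n\{\bar\phi,a_{|l|}\}+\{c_n,a_{|l|}\}\big)e^{\ii(n+l)\La\bar\phi}.
\]
Suppose that $|n|=2$ or $|l|=2$. By Lemma \ref{wave}(b) and \eqref{amp}, this expression is $\OO(\La\la r\ve)=\OO(\om A)$, and (E3) applies.

If $n=l=1$, then $c_1=\kappa a_1+\tilde a$. The bracket therefore equals $\ii\La a_1^2\{\kappa,\bar\phi\}+\OO(\la^2r)$. By \eqref{kappa}, this is
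\[
-\ii\La\kappa\beta\,\Theta^{-1}\{\bar\phi,\bar\theta\}\,a_1^2+\OO(\om A).
\]
The case $n=l=-1$ is the complex conjugate. By (E3), these two terms cancel \eqref{lin}.

\emph{Zero harmonics.} By Lemma \ref{wave}(c), \eqref{amp} and \eqref{stab}, the terms with $n+l=0$ give the double divergence of
\[
(a_1^2+2^{\delta-1}a_2^2)M(\La\na\bar\phi)+\OO(rN^{-2})=\Gamma^2\gamma^2M(\na\bar\phi)+\OO(rN^{-2})=\Gamma_\iota^2S_\iota+\OO(r\eta).
\]
By (E2), their sum cancels \eqref{afternewton}.
\end{proof}

\subsection{The Hamiltonian}

Since $z$ is concentrated in $|k|\ge\la$ and $\delta\le1$, we have $\HH(z)=\OO(\la^{\delta-1}\eta^2\Theta^2)=\OO(r\eta)$. The cross terms between $\theta$, $z$ and $w$ are negligible by \eqref{orth} and the separation of frequencies. Lemma \ref{wave}(a), (c), (d) and \eqref{amp} give
\[
\HH(w)=\sum_\iota\int\Gamma_\iota^2\gamma_\iota^2\big(\bar m(\na\bar\phi_\iota)+c\big)+\OO(rN^{-2}).
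\]
By \eqref{stab}, \eqref{orth} and \eqref{decomp}, this equals $E_*+\OO(r\eta)$. Using \eqref{Estar} and \eqref{change}, we get
\begin{equation}\label{gap}
e-\HH_{\la'}(\theta')=(1-\zeta^2)\bar E+\zeta^2r'+\OO(r\eta).
\end{equation}

Suppose that $e(t)\ge r'$. If $\zeta(t)<1$, then $\bar e(t)\le3r'$, so $\theta(t)=0$ and $\bar E(t)=\bar e(t)\in[0.99r',3r']$. Thus, whatever the value of $\zeta(t)$, the main term of \eqref{gap} lies in $[0.99r',3r']$. For large $C_1$, the left side then lies in $[r'/2,4r']$.

Suppose that $e(t)\le r'$. Then $\theta$ and $E_*$ vanish near $t$. Hence so do $z$, $w$, $\theta'$ and $R'$. This proves (I2) at the new level.

\subsection{Verification of the remaining inductive bounds}\label{close}

\begin{proof}[End of the proof of Proposition \ref{step}]
\emph{Proof of} (I1). By \eqref{zsize} and Lemma \ref{closure}(d), $(\bar u,\la,\om)$ is a frame. Hence so is $(\bar u,\La,\Omega)$, and all regular functions remain regular in it. By \eqref{eik},
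\[
\La\bar D_t\bar\phi=\OO(\om+N^\delta\om)=\OO(\Omega).
\]
So $w$ and $\theta'$ are regular in this frame, by Lemma \ref{closure}(b).

Since $\la'\le\la^2$, we have $K(\la')\le K^2$, and Lemma \ref{mult} applies to $T'$. Therefore $u'-\bar u=Tw+(T'-T)\theta'$ is regular. Its size is $\OO(\La^\delta A)=\OO(\Omega/\La)$. By Lemma \ref{closure}(d), $(u',\La,\Omega)$ is a frame in which $\theta'$ is regular. By its definition and Lemma \ref{mult}, $R'$ is regular in this frame too.

If $C_0$ and $C_1$ are large, then $\la'\ge K^C\La$ and $\om'=P\Omega\ge K^C\Omega$. Lemmas \ref{bern} and \ref{stress} then give, for the norm $[\,\cdot\,]'$ at the new level,
\[
[\na u']'\le K^C\Omega,\qquad[\na\theta']'\le K^C\La A,\qquad[R']'\le K^Cr\eta .
\]
On the other hand,
\[
\om'=P\Omega,\qquad\la'\Theta'=PK^{-C_0\delta}\La A,\qquad r'/K(\la')\ge K^{C_1-2}r\eta ,
\]
and $P\ge K^{C_1/2}$. So (I1) holds when $C_1$ is large compared with $C_0$. We may also assume that $\Theta'\ge A$.

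\emph{Proof of} (I3). Let $0<\delta<1$, and put $\ve_1=N^{-2\delta/3}+N^{2\delta/3-1}$. Since $\ve_1/\ve=N^{-\delta/3}+N^{\delta-1}$, we have $K^C\ve_1\le\ve'$ for large $C_*$. Write
\[
k_\iota=\La\na\bar\phi_\iota,\qquad\mathsf c_\iota=2a_{\iota,1}\cos(\La\bar\phi_\iota),\qquad\mathsf s_\iota=-2a_{\iota,1}\sin(\La\bar\phi_\iota).
\]
Lemma \ref{wave}(b), \eqref{amp} and \eqref{change} give
\begin{align*}
\na\theta'&=\textstyle\sum_\iota k_\iota\,\mathsf s_\iota+\OO(\ve_1\La A),\\
\na^2\theta'&=-\textstyle\sum_\iota k_\iota^{\otimes2}\,\mathsf c_\iota+\OO(\ve_1\La^2A),\\
\na^3\theta'&=-\textstyle\sum_\iota k_\iota^{\otimes3}\,\mathsf s_\iota+\OO(\ve_1\La^3A),\\
\na^2u'&=-\textstyle\sum_\iota\kappa_\iota\,k_\iota^\perp\otimes k_\iota^{\otimes2}\,\mathsf s_\iota+\OO(\ve_1\La\Omega).
\end{align*}
The first term in $\ve_1$ accounts for the second harmonics. The second accounts for $\bar\theta$ and for derivatives that fall on regular factors. Since the supports are disjoint, $\{\na\theta',\theta'\}=\OO(\ve_1\La^3A^2)$. This is the first requirement of (I3).

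Slightly enlarging the cutoffs $\chi$ and $g_j$ gives functions $\tilde\Gamma_\iota$ with disjoint supports that equal $1$ on the support of $\chi_i\Gamma_\iota$. For the entries $f$ of $\na u'/\om'$ and of $\na^2\theta'/(\la'^2\Theta')$, let $f^\flat$ be the corresponding entries of
\[
-\la'^{-1-\delta}\sum_\iota\tilde\Gamma_\iota\kappa_\iota\,k_\iota^\perp\otimes k_\iota\qquad\text{and}\qquad-\la'^{-2}\sum_\iota\tilde\Gamma_\iota\,k_\iota\otimes k_\iota .
\]
These functions are regular in the original frame, and hence in the new one. Their size is $\OO(\La/\la')=\OO(K^{-C_0})$. So $[f^\flat]'\le1$ for large $C_0$, and $|\na f^\flat|\le K^C\la\le\ve'\la'$. The four expansions give
\[
|\na f-f^\flat\na\theta'/\Theta'|\le K^C\ve_1\La\le\ve'\la' .
\]

\emph{Proof of} (I4). Let $\delta=1$. Since $|\kappa|\le C/\La$, Lemma \ref{wave}(b) gives $Tw=\OO(\la A)$. By (I4) at the old level, \eqref{zsize} and \eqref{change},
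\[
u'=\OO(\om/\La+\la A)=\OO\big(\Omega/(N\La)\big).
\]
This is at most $\om'/(N'\la')=PK^{-1-C_0}\Omega/(N\La)$ when $C_1$ is large compared with $C_0$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{rigid}}

Let $p=\bar m$ in case (i), and let $p=1$ in case (ii). Let $p^J(k)=p(k)\chi(2^{-J}k)$, where $\chi$ is a radial cutoff equal to $1$ near the origin. Put $Q_J=\sum_{k\ne0}p^J(k)|\hat\theta(k)|^2$. The Fourier coefficients of $\theta$ are absolutely continuous in time. After symmetrization, $\frac d{dt}Q_J$ is a constant multiple of
\[
\sum_{k_1+k_2+k_3=0}\mathcal S\,\hat\theta(k_1)\hat\theta(k_2)\hat\theta(k_3),\qquad
\mathcal S=(k_1^\perp\cdot k_2)\big[(\bar m_2-\bar m_3)(p_1-p_3)-(\bar m_1-\bar m_3)(p_2-p_3)\big],
\]
where $\bar m_l=\bar m(k_l)$ and $p_l=p^J(k_l)$. The symbol $\mathcal S$ is symmetric. It vanishes if all three frequencies are much smaller than $2^J$, and also if all three are much larger.

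It therefore suffices to consider dyadic blocks with
\[
|k_1|\sim2^i\lesssim|k_2|\sim|k_3|\sim2^j,\qquad i\le J+C,\qquad j\ge J-C .
\]
By evenness, $\bar m_2-\bar m_3=\bar m(k_2)-\bar m(k_2+k_1)$ gains a factor $2^{i-j}$, and so does $p_2-p_3$. Hence
\[
|\mathcal S|\le C2^{ia}2^{j(\delta-1)},\qquad a=\min(1+\delta,2).
\]
Each derivative in $k_1$ gains $2^{-i}$, and each derivative in $k_2$ gains $2^{-j}$. So the kernel of each block satisfies the same bound in $L^1$. By H\"older's inequality,
\[
\Big|\frac d{dt}Q_J\Big|\le C\|\theta\|_{B^s_{3,\infty}}^3\sum_{0\le i\le J+C}2^{i(a-s)}\sum_{j\ge J-C}2^{j(\delta-1-2s)}
\le CJ\big(2^{J(\delta-1-2s)}+2^{J(a+\delta-1-3s)}\big)\|\theta\|^3_{B^s_{3,\infty}} .
\]
The number $a+\delta-1$ equals $2\delta$ in case (i) and $1+\delta$ in case (ii). Thus both exponents are negative, and $\frac d{dt}Q_J\to0$ in $L^1_{\rm loc}$. Since $Q_J$ converges in $L^1_{\rm loc}$ to a fixed multiple of $\HH(\theta)$ or of $\|\theta\|_{L^2}^2$, the theorem follows. \qed

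\end{document}
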